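\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{defi}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathcal P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Every Cyclic Minor-Closed Property of Sparse Digraphs\\ is Testable with Sublinearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a digraph in which every edge lies on a directed cycle. Let $G$ be an $n$-vertex digraph of bounded degree that still has $H$ as a butterfly minor after any $\eps n$ of its edges are deleted. We show that such a minor can be found with $O(n^{1-\delta})$ queries for in-neighbors and out-neighbors, where $\delta>0$ depends only on $\eps$ and the degree bound.

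More generally, every minor-closed property of digraphs that depends only on the strong components has a one-sided tester with this query complexity. This is a directed counterpart of the theorem of Benjamini, Schramm and Shapira. Without the condition on strong components, a minor-closed property can require $\Omega(n)$ queries. The proof covers all monotone properties of the strong components that admit polynomially small directed separators, such as having no even directed cycle.
\end{abstract}

\section{Introduction}

Consider a directed network of bounded degree whose cycles are tangled in a robust way: whichever $\eps n$ edges are deleted, some strong component remains non-planar. How much of the network must be read in order to exhibit a non-planar strongly connected subgraph? For undirected graphs, questions of this kind have a general answer, which began with the work of Benjamini, Schramm and Shapira \cite{BSS}. For digraphs the undirected tools break down, since neither local statistics nor ordinary random walks reveal the strong components. We show that a polynomially small fraction of the network nevertheless suffices. The same holds for every excluded directed minor whose edges all lie on cycles.

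\subsection{Background on testing digraphs}

Our digraphs have no loops or parallel edges, but may have cycles of length two. Paths and cycles are directed. Balls, distances and connected components ignore directions unless we say otherwise. The degree of a vertex counts both incoming and outgoing edges, and is at most a constant $d\ge2$. Logarithms are natural unless a base is shown.

We use the \emph{bidirectional} bounded-degree model. The algorithm knows $n$, and a query $(v,i)$ returns the $i$-th edge at $v$, with its direction, if there is one. A digraph is \emph{$\eps$-far} from a property $\PP$ if at least $\eps dn$ edges must be added or deleted to obtain a member of $\PP$.

\begin{defi}[Sublinearly testable]
A property $\PP$ is \emph{sublinearly testable} if for all $d$ and $\eps>0$ there are $\delta>0$ and a randomized algorithm making $O(n^{1-\delta})$ queries that always accepts members of $\PP$, and rejects digraphs $\eps$-far from $\PP$ with probability at least $2/3$.
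\end{defi}

The definition thus asks for one-sided error and for a polynomial saving.

\subsection{Minor-closed properties and the main result}

An edge is \emph{contractible} if it is the only edge leaving its tail or the only edge entering its head. A (butterfly) \emph{minor} of $G$ is a digraph obtained from a subgraph of $G$ by successively contracting contractible edges. This is the notion used in the structure theory of digraphs \cite{JRST}. A property is \emph{monotone} if it is closed under subgraphs, and \emph{minor-closed} if it is closed under minors.

\begin{defi}[Cyclic]
Let $G^\circ$ be obtained from $G$ by deleting all edges that lie on no cycle, so that $G^\circ$ is the disjoint union of the strong components of $G$. A property $\PP$ is \emph{cyclic} if $G\in\PP$ is equivalent to $G^\circ\in\PP$.
\end{defi}

\begin{theorem}[Main Result]\label{t.main}
If every edge of the digraph $H$ lies on a cycle, then $H$-minor freeness is sublinearly testable. More generally, every cyclic minor-closed property is sublinearly testable. The exponent $\delta$ depends only on $d$ and $\eps$.
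\end{theorem}

The tester rejects only after seeing a subgraph that violates the property, so in the first statement it finds an $H$-minor. Every strongly connected $H$ is allowed, in particular the complete digraph $K_h$, which has an edge for each ordered pair of its $h$ vertices. Other examples are the properties of having no cycle of length at least $k$, and of having no $k$ disjoint cycles. The smallest case, in which $H$ is a cycle of length two, is acyclicity.

Unlike in the undirected setting, being minor-closed is not enough.

\begin{proposition}\label{p.lower}
There is a minor-closed property of digraphs that, for some $d$ and $\eps$, requires $\Omega(n)$ queries even with two-sided error.
\end{proposition}

\subsection{Directed hyper-finiteness and monotone properties}

We adapt the notion of hyper-finiteness used in \cite{BSS} by replacing connected components with strong components.

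\begin{defi}[Hyper-finite]
A digraph $G$ is \emph{$(\theta,k)$-hyper-finite} if one can delete at most $\theta|V(G)|$ edges so that every strong component has at most $k$ vertices. A property is \emph{polynomially hyper-finite} if for every $d$ there are $C,c>0$ such that its members of degree at most $d$ are $(Ck^{-c},k)$-hyper-finite for every integer $k\ge1$.
\end{defi}

The underlying graph of a hyper-finite digraph is unrestricted, since every graph has an acyclic orientation. We deduce Theorem~\ref{t.main} from the following result.

\begin{theorem}\label{t.mono}
Every monotone, cyclic, polynomially hyper-finite property is sublinearly testable.
\end{theorem}

This covers planarity of all strong components, by \cite{LT}. It also covers the property of having no even cycle. That property is not minor-closed, but it excludes $K_3$ as a minor \cite{ST}, so Proposition~\ref{p.sep} below applies to it. For undirected graphs we obtain one-sided testers that need no excluded minor.

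\begin{corollary}\label{c.und}
Let $\PP$ be a monotone property of undirected graphs whose $n$-vertex members have balanced separators of size $O(n^{1-c})$, for some $c>0$. Then $\PP$ is sublinearly testable.
\end{corollary}

\subsection{Comparison to previous results}

For undirected graphs of bounded degree, every minor-closed property, and every monotone hyper-finite property, has a constant-query tester with two-sided error \cite{BSS}. The first result was made polynomial in $d/\eps$ by Kumar, Seshadhri and Stolman \cite{KSS2}, and the second was extended to all hyper-finite properties by Newman and Sohler \cite{NS}. With one-sided error, excluding a minor that contains a cycle requires $\Omega(\sqrt n)$ queries \cite{CGRSSS}, and $n^{1/2+o(1)}$ queries suffice for every minor-closed property \cite{KSS1}. That bound is much better than ours where it applies. Its proof uses reversible random walks.

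For digraphs, the published work on these properties concerns acyclicity and consists of lower bounds. Bender and Ron \cite{BR} proved an $\Omega(n^{1/3})$ bound, which holds with two-sided error in the bidirectional model (see also \cite[Chapter 9]{Gol}). So the query complexity in Theorem~\ref{t.main} cannot be made constant. When only out-neighbors can be queried, stronger bounds were proved by Chen, Randolph, Servedio and Sun \cite{CRSS} and by Yoshida \cite{Y1}. Czumaj, Peng and Wang \cite{CPW} showed that in that model the exponent must tend to $1$ as $\eps\to0$. We know of no published $o(n)$-query tester for $H$-minor freeness for any $H$ with a cycle.

The closest positive results are Yoshida's sublinear testers for 2SAT and for bounded-width constraint satisfaction problems \cite{Y2,Y3}. There a certificate assigns values from a fixed finite domain. Here it is a linear order on an unbounded number of strong components.

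\subsection{Techniques and overview of the paper}

As in \cite{BSS}, the tester first checks hyper-finiteness and then samples small pieces. The difficulty lies in the first step. A deep layered acyclic digraph and a random regular digraph have almost the same local statistics, and a walk that crosses a one-way cut never returns. Our algorithm therefore constructs an order. It sorts the part of the input that it has seen, extends this order to all vertices by a local rule, discards the edges that cross the order, and repeats.

Several ingredients come from other settings. Labelling a vertex by its highest sampled ancestor is related to the topological sorting algorithm of Bernstein and Chechik \cite{BC}. The union bound over labellings of a sample goes back to \cite{GGR}. Our local rule was suggested by the interior point problem in differential privacy \cite{BNSV}, with the added requirement of monotonicity. We also use entropy increments of random walks, as in \cite{BDKY}, and correlated sampling, as in \cite{KT}.

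Section~\ref{s.crit} states the main technical theorem. Section~\ref{s.ded} deduces the results above from it, and Section~\ref{s.main} proves it. Section~\ref{s.open} lists open problems.

\section{Finding Obstructions to Hyper-Finiteness}\label{s.crit}

Fix $C,c>0$. Call a digraph an \emph{obstruction} if, for some $k$, it is not $(Ck^{-c},k)$-hyper-finite.

\begin{theorem}\label{t.gap}
Fix $d,C,c$ and $0<\theta\le1$, and let $k_0$ satisfy $Ck_0^{-c}\le\theta/4$. There are $\delta=\delta(d,c,\theta)>0$ and an algorithm making $O(n^{1-\delta})$ queries with the following property. If the input is not $(\theta,k_0)$-hyper-finite, then with probability at least $0.9$ the subgraph seen by the algorithm contains an obstruction.
\end{theorem}

Here is an outline of the proof. In each round we hold a subgraph of the input that can be queried cheaply, and an approximate circulation on it that can be computed locally. We sample \emph{seeds}. From each seed we send many forward walks guided by the circulation, and we also explore a backward ball around it. If we see no obstruction, the seeds can be ranked consistently with almost everything we saw. Each vertex then gets a label, which is roughly the highest rank of a marked seed whose walks pass near it. Few edges go backward in this labelling, and the next round keeps only the edges whose ends have equal labels.

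The circulation maximizes a strongly concave objective, so in some round it hardly changes. The walks of that round then imitate walks that stay inside one label class. If such walks spread out exponentially, a typical vertex is approached by very many seeds whose rank exceeds its label. The definition of the labels forbids this. Hence the walks do not spread, and the remaining cycles lie in pieces small enough to be explored directly.

To apply the theorem to minors we need a directed substitute for the separator theorem of Alon, Seymour and Thomas \cite{AST}. A crude one is enough.

\begin{proposition}\label{p.sep}
For all $d,h$ there is $C$ such that every $K_h$-minor free digraph of degree at most $d$ is $(Ck^{-1/8},k)$-hyper-finite for every $k$.
\end{proposition}

\section{Proofs of the Testing Results}\label{s.ded}

\begin{proof}[Proof of Theorem~\ref{t.mono}]
Take $C,c$ from the hypothesis, let $\theta=\eps/2$, and fix $k_0$ as in Theorem~\ref{t.gap}. If $n$ is below a suitable constant, read the whole input. Otherwise run the algorithm of Theorem~\ref{t.gap}, and also explore the balls of radius $k_0$ around a large constant number of random vertices. Reject if and only if the subgraph seen is not in $\PP$. By monotonicity, members of $\PP$ are always accepted.

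Let $G$ be $\eps$-far from $\PP$. If $G$ is not $(\theta,k_0)$-hyper-finite, we see an obstruction with probability $0.9$, and obstructions are not in $\PP$. Otherwise, delete at most $\theta n$ edges so that all strong components have at most $k_0$ vertices. Let $\mathcal K$ be the finite set of isomorphism types of strongly connected digraphs with at most $k_0$ vertices. Call a type \emph{frequent} if the strong components of that type cover at least $\eps n/(4|\mathcal K|)$ vertices. Delete also the edges inside strong components of all other types.

Fewer than $\eps dn$ edges have been deleted, so the result is not in $\PP$. As $\PP$ is cyclic, some disjoint union of frequent types and isolated vertices is not in $\PP$. There are finitely many possible sets of frequent types, so such a union $W$ can be chosen with size bounded independently of $G$. For large $n$, with probability $0.9$, a sufficiently large constant sample meets $|V(W)|$ distinct strong components of each frequent type and contains $|V(W)|$ distinct vertices. The subgraph seen then contains $W$.
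\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.und}]
Let $\PP'$ consist of the digraphs $G$ for which the underlying graph of $G^\circ$ is in $\PP$. It is monotone and cyclic. Recursive separation, as in \cite{LT}, shows that it is polynomially hyper-finite. Replace each edge of an undirected input by two opposite edges. The result is in $\PP'$ if the input is in $\PP$. Conversely, if deleting $s$ directed edges gives a member of $\PP'$, then so does deleting them together with their opposites. The input is then within $s$ deletions of $\PP$. Now apply Theorem~\ref{t.mono}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sep}]
We claim that a $K_h$-minor free digraph on $n\ge n_0(d,h)$ vertices has a nonempty set $S$, with $|S|\le n/2$, that is left by at most $n^{-1/8}|S|$ edges or entered by at most $n^{-1/8}|S|$ edges. Given this, let $k\ge n_0$ and repeatedly split pieces with more than $k$ vertices. At each split delete the smaller of the two edge sets and charge it evenly to $S$. Whenever a vertex is charged, the size of its piece at least halves. Its total charge is therefore $O(k^{-1/8})$. The case $k<n_0$ follows by enlarging $C$.

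To prove the claim, let $\phi=n^{-1/8}$. Suppose that every $S$ with $|S|\le n/2$ has at least $\phi|S|$ edges in each direction. We find a $K_h$-minor, starting with ball growing as in \cite{PRS}. Put $\lambda=\lceil10d\phi^{-1}\log n\rceil$.

\begin{quote}
$(\star)$ If $A,B$ are nonempty and $|A|,|B|\ge3d|Z|/\phi$, then there is a path from $A$ to $B$ that avoids $Z$ and has at most $\lambda$ vertices.
\end{quote}
Indeed, at most $d|Z|$ edges meet $Z$, and $|A\setminus Z|\ge2d|Z|/\phi$. So the forward balls around $A\setminus Z$ in $G-Z$ grow by a factor $1+\phi/(2d)$ per step until they have more than $n/2$ vertices. The same holds for the backward balls around $B\setminus Z$, and the two must meet.

Next run depth-first search until exactly $\lfloor n/2\rfloor$ vertices are finished. Every edge leaving the finished set ends on the stack. So the stack is a path with at least $\phi n/(3d)$ vertices (this argument is from \cite{BKS}). Set
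\[
h_0=h+h(h+h^2),\quad N=4h_0^3\lambda+2,\quad z=N^2\lambda,\quad
\sigma_1=\lceil3dz/\phi\rceil,\quad \sigma_2=\lceil3d(z+\sigma_1)/\phi\rceil .
\]
Since $N(\sigma_1+2\sigma_2)=O(n^{3/4}\log^4n)$, the path contains $N$ disjoint segments. The $i$-th segment consists of consecutive subpaths $B_i,S_i,A_i$ with $\sigma_2,\sigma_1,\sigma_2$ vertices.

Using $(\star)$, choose $N^2$ paths with at most $\lambda$ vertices, each avoiding the previous ones. First choose, for each $i$, a shortest such path $R_i$ from $A_i$ to $B_i$ that also avoids $S_i$. With part of segment $i$, it forms a cycle $Z_i\supseteq S_i$. Then choose a path $P_{ij}$ from $S_i$ to $S_j$ for each $i\ne j$.

Pick $h_0$ indices at random. A \emph{conflict} is a path $R_i$ or $P_{ij}$, with picked subscripts, together with another picked index whose segment it meets. The expected number of conflicts is at most $h_0^3\lambda/(N-2)<1$, so some choice has none. For this choice the cycles $Z_i$ are disjoint, and $P_{ij}$ meets none of them except $Z_i$ and $Z_j$. Shorten $P_{ij}$ so that it meets these two only at its ends.

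Call $h$ of the cycles \emph{main}. Give each main cycle $h$ of the other cycles as \emph{entrances} and $h^2$ as \emph{exits}, using no cycle twice. The paths from the entrances of a main cycle cut it into $h$ arcs. At least $h$ of the paths to its exits start inside one arc; keep $h$ such exits. Deleting the last edge of that arc turns the main cycle into a path on which all the arrivals precede all the kept departures.

For each ordered pair $(u,v)$ of main cycles take an unused kept exit $i$ of $u$ and an unused entrance $j$ of $v$. Follow $P_{ui}$, part of $Z_i$, $P_{ij}$, part of $Z_j$, and $P_{jv}$. These routes are disjoint and meet the main paths only at their ends. In the union of the main paths and the routes, the vertices of a main path before its last arrival have out-degree one, and those after it have in-degree one. So each main path can be contracted to a vertex and each route to an edge. This gives $K_h$.
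\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\PP$ be cyclic and minor-closed. We may assume that some digraph, say on $h$ vertices, is not in $\PP$. Then all members of $\PP$ are $K_h$-minor free. Proposition~\ref{p.sep} and Theorem~\ref{t.mono} apply with $c=1/8$, so $\delta$ does not depend on $\PP$.

It remains to check that $H$-minor freeness is cyclic when every edge of $H$ lies on a cycle. By \cite[Lemma 3.2]{AKKW}, $H$ is a minor of $G$ exactly when $G$ contains a model of the following kind. The vertices of $H$ are represented by disjoint subgraphs, each the union of an in-branching and an out-branching that share only their root. An edge $uv$ is represented by an edge from the out-branching of $u$ to the in-branching of $v$. Each edge of $H$ thus gives a path between two roots, and the roots and these paths already form a model. The paths given by a cycle of $H$ form a cycle of $G$, so this model lies in $G^\circ$.
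\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
Let $\PP$ consist of the digraphs in which every vertex is a source or a sink, all out-degrees are at most two, and some $3$-coloring of the vertices gives different colors to any two out-neighbors of a common vertex. In such a digraph, contracting a contractible edge has the same effect as deleting one of its ends. Hence $\PP$ is minor-closed.

Given an undirected graph $F$ on $[n]$ of degree at most $d$, add a vertex $(u,i)$ for each $u\in[n]$ and $i\in[d]$. If $u$ has an $i$-th neighbor $v$, direct edges from $(u,i)$ to $u$ and to $v$. Then discard the edges of $F$. The resulting digraph has degree at most $2d$, and a query to it costs $O(d^2)$ queries to $F$. It is in $\PP$ if $F$ is $3$-colorable. The number of edge changes needed to put it in $\PP$ is at least the number needed to make $F$ $3$-colorable. For suitable constants $d$ and $\eps$, testing $3$-colorability with two-sided error requires $\Omega(n)$ queries \cite{BOT}.
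\end{proof}

\section{Proof of Theorem~\ref{t.gap}}\label{s.main}

We may assume that $n$ is large, since otherwise we read all of $G$. Put $\Delta=d+1$, so that a ball of radius $\rho$ has at most $\Delta^\rho$ vertices. Fix the constants
\[
M=1+\frac{10d}{\theta},\quad b=\Bigl(\frac{\theta}{240dM}\Bigr)^2,\quad
m=\Bigl\lceil\frac{100\log\Delta}{b}\Bigr\rceil,\quad
a=\frac{b}{8\log\Delta},\quad \zeta=\frac{ab}{400m},\quad J=\lceil8\zeta^{-4}\rceil .
\]
With a positive integer $\ell$, called a \emph{scale}, we associate
\[
t=m\ell,\qquad K=e^{b\ell/40},\qquad R=\lfloor K^{10(m-1)}\rfloor .
\]
These satisfy
\begin{equation}\label{e.R}
\Delta^{24\ell}\le R,\qquad RK^{10}\le K^{10m}\le\Delta^t .
\end{equation}
We state four lemmas, complete the proof of the theorem, and then prove the lemmas.

\subsection{Four lemmas}

A \emph{weighting} of a spanning subgraph $D\subseteq G$ is a vector $x\in[0,1]^{E(G)}$ that vanishes outside $E(D)$. Let $\partial x(v)$ be the weight entering $v$ minus the weight leaving $v$. Let $f(s)=\min(Ms,1)-s^2/2$. For $0<\alpha\le1$ define
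\[
\Phi(D,\alpha)=\max_x\Bigl(\sum_e f(x_e)-\frac{\|\partial x\|_2^2}{2\alpha}\Bigr),
\]
where $x$ ranges over the weightings of $D$. Let $x(D,\alpha)$ be the unique maximizer.

\begin{lemma}\label{l.flow}
Let $x=x(D,\alpha)$.
\begin{enumerate}
\item[(i)] $0\le\Phi(D,\alpha)\le dn$ and $\|\partial x\|_1\le n\sqrt{2\alpha d}$.
\item[(ii)] If $D'\subseteq D$ and $\alpha'\le\alpha$, then $\|x-x(D',\alpha')\|_2^2\le2\bigl(\Phi(D,\alpha)-\Phi(D',\alpha')\bigr)$.
\item[(iii)] One can delete at most $\theta n/10$ edges of $D$ so that every remaining cycle uses only edges with $x_e\ge1/M$.
\item[(iv)] For $\eta>0$ there is a weighting $w$ of $D$ with $\|w-x\|_1\le\eta dn$ such that $w_e$ can be computed from the ball of radius $\lceil5d/(\eta\sqrt\alpha)\rceil+1$ around $e$ in $D$.
\end{enumerate}
\end{lemma}

For edge weights $x$ in $[0,2]$, the \emph{$x$-walk} moves from $u$ along an outgoing edge $e$ with probability $x_e/(4d)$, and otherwise stays at $u$. It stays with probability at least $1/2$. Write $P_x$ for its transition matrix and $\Ent$ for Shannon entropy. For $U\subseteq V(G)$ put
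\[
h_t(x,U)=\frac1n\sum_{s\in U}\Ent\bigl(P_x^t(s,\cdot)\bigr).
\]
The next two lemmas treat the cases in which this quantity is small and large. In both, $D'$ is a spanning subgraph of $G$, $x$ is a weighting of $D'$ with $\|\partial x\|_1\le\zeta^2n/t$, and $U$ is a union of connected components of $D'$.

\begin{lemma}\label{l.cells}
If $h_t(x,U)\le bt$, then $U$ can be partitioned into cells such that any two vertices in a cell are within distance $2t$ in $G$, and the edges between different cells have total weight at most $24d\sqrt b\,n$.
\end{lemma}

Let $w$ be a weighting of $D$, and let $w+\zeta$ denote the result of adding $\zeta$ on each edge of $D$. A \emph{cloud} of a vertex $s$ consists of $R$ independent $(w+\zeta)$-walks of $t$ steps from $s$. Let $N(s)$ be the set of vertices that can be reached from a vertex of the cloud by a path of length at most $\ell$ in $D$.

\begin{lemma}\label{l.spread}
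Let $\ell$ be sufficiently large and let $D'\subseteq D$. Suppose that $\|w-x\|_1\le\zeta^2dn$ and $h_t(x,U)>bt$. Then for each vertex $s$ there is a function $\xi_s\in[0,1]$ of the cloud of $s$ such that:
\begin{enumerate}
\item[(i)] $\xi_s=0$ for $s\notin U$;
\item[(ii)] the connected component of $s$ in $D'$ contains at least $RK^{10}\xi_s$ vertices of $N(s)$;
\item[(iii)] $\sum_s\E\,\xi_s\ge n/K$.
\end{enumerate}
\end{lemma}

The last lemma supplies the rule for extending an order. A \emph{profile} is a non-increasing function $q:\{1,\dots,2^L-1\}\to\mathbb Z$ whose values lie in an interval of length $r$.

\begin{lemma}\label{l.sel}
Let $L\le r^2$. There is a random map $\Sel$ from profiles to $\{0,\dots,2^L-1\}$ with the following properties, where $o(1)$ tends to zero uniformly as $r\to\infty$.
\begin{enumerate}
\item[(i)] If $q\le q'$ pointwise, then $\Sel(q)\le\Sel(q')$.
\item[(ii)] With probability $1-o(1)$ the following hold for all $q$ simultaneously: if $\Sel(q)>0$ then $q(\Sel(q))>0$, and if $q(y)\ge3r/4$ then $\Sel(q)\ge y$.
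\item[(iii)] For each $q$, the probability that $\Sel(q-1)\ne\Sel(q)$ is $o(1)$.
\end{enumerate}
\end{lemma}

\subsection{The algorithm}

We use scales $\ell_i=\Lambda^i\lceil\delta_0\log n\rceil$ for $0\le i\le J$. The integer $\Lambda\ge2$ and the constant $\delta_0>0$ are chosen below. Let $t_i,K_i,R_i$ be the associated numbers, and put
\[
\alpha_{i+1}=\frac{\zeta^4}{2dt_i^2},\qquad p_i=\frac1{R_iK_i^5},\qquad
k_i=\lceil\Delta^{4t_i/c}\rceil,\qquad k_i'=k_i\Delta^{t_i}\qquad(i\ge1),
\]
with $\alpha_1$ given by the first formula for $i=0$. We construct spanning subgraphs $G=G_1\supseteq\dots\supseteq G_{J+1}$. They are never listed, but their edges are computed on demand. Let $x_i=x(G_i,\alpha_i)$, and let $w_i$ be its approximation from Lemma~\ref{l.flow}(iv) with $\eta=\zeta^2/2$.

Round $i$, for $i=1,\dots,J$, is as follows. We drop the index from the parameters, and set $r=4\ell$ and $L=\lceil\log_2(n+1)\rceil$.

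\begin{enumerate}
\item Make each vertex a \emph{seed} independently with probability $p$. If there are more than $2pn$ seeds, stop.
\item Generate a cloud of each seed, using $G_i$ and $w_i$. Explore all paths of length at most $r$ in $G_i$ that end at a seed. Let $X$ be the union of the seeds, the walks and these paths.
\item If $X$ is an obstruction, stop. Otherwise choose a set $Y$ of at most $Ck^{-c}n$ edges such that the strong components of $X-Y$ have at most $k$ vertices. Number these components in a topological order. This gives a \emph{rank} $\rk:V(X)\to[n]$ that is non-decreasing along the edges of $X-Y$ and takes each value at most $k$ times.
\item \emph{Mark} each seed independently with probability $K^{-2}$, and draw an independent map $\Sel$.
\item Let $F_y$ be the set of vertices in the clouds of marked seeds of rank at least $y$. Let $\operatorname{dist}(F_y\to v)$ be the length of a shortest path from $F_y$ to $v$ in $G_i$, or $\infty$ if there is none. Define
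\[
q_v(y)=\max\bigl(0,\;r-\operatorname{dist}(F_y\to v)\bigr),\qquad g_i(v)=\Sel(q_v).
\]
Let $G_{i+1}$ consist of the edges $uv$ of $G_i$ with $g_i(u)=g_i(v)$.
\end{enumerate}

After the last round, pick $\lceil12d/\theta\rceil$ random vertices. For each such $v$ and each $i\le J$, explore the ball of radius $2t_i$ around $v$ in $G$. Also explore the connected component of $v$ in $G_{i+1}$, halting if more than $k_i'$ vertices are found. Query all edges of $G$ at the explored vertices.

\paragraph{The number of queries.}
Given the stored clouds, ranks, marks and maps, $g_i(v)$ is determined by the ball of radius $4\ell_i$ around $v$ in $G_i$. By induction, the edges of $G_i$ at a vertex are determined by a ball of radius $O(\ell_{i-1})$ in $G$. Their weights $w_i$ are too, since $\alpha_i^{-1/2}=O(\ell_{i-1})$. The implied constants depend only on $d$ and $\theta$, and not on $\Lambda$. We can therefore fix $\Lambda$ so large that finding these edges and weights costs at most $K_i$ queries.

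By \eqref{e.R}, round $i$ then costs $O(pn\cdot RtK)=O(ntK^{-4})=O(nK^{-3})$ queries. The final stage costs $\Delta^{O(t_J)}$ queries. Choose $\delta_0=\delta_0(d,c,\theta)$ so small that this cost and $k_J'$ are both at most $\sqrt n$ for large $n$. Every $K_i$ is at least a fixed positive power of $n$, so the total is $O(n^{1-\delta})$.

\subsection{Correctness}

Fix a round $i$ and condition on the earlier rounds. By \eqref{e.R},
\begin{equation}\label{e.p}
pn/K^2\ge n\Delta^{-t}\ge\sqrt n .
\end{equation}
So with probability $1-o(1)$ there are at most $2pn$ seeds, and at most $2pn/K^2$ of them are marked. If the round stops in Step 3, an obstruction has been seen. We consider the runs in which it continues. Each of the following statements fails with probability $o(1)$.

\medskip
\noindent\textbf{(A)} \emph{At most $\theta n/(10J)$ edges $uv$ of $G_i$ have $g_i(u)>g_i(v)$.}

For an edge $uv$ of $G_i$ we have $q_v\ge q_u-1$. By Lemma~\ref{l.sel}(i) and (iii), the probability that $g_i(u)>g_i(v)$ is $o(1)$. Apply Markov's inequality.

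\medskip
\noindent\textbf{(B)} \emph{All but at most $pn/K^2$ seeds $s$ satisfy $g_i(s)\le\rk(s)$.}

Assume the event in Lemma~\ref{l.sel}(ii). If $g_i(s)>\rk(s)$, then $q_s(g_i(s))>0$. Hence there is a marked seed $s'$ with $\rk(s')>\rk(s)$ whose cloud reaches $s$ by a path of length less than $r$ in $G_i$. This gives a walk in $X$ from $s'$ to $s$ of length at most $t+r\le2t$. The rank decreases somewhere along it, so it uses an edge of $Y$. The number of such seeds $s$ is therefore at most $|Y|\Delta^{2t}\le Cn\Delta^{-2t}$, which is at most $pn/K^2$ by \eqref{e.p}.

\medskip
\noindent\textbf{(C)} \emph{For every vertex $v$, at most $K^3$ seeds $s$ satisfy both $v\in N(s)$ and $\rk(s)>g_i(v)$.}

List the seeds with $v\in N(s)$ by decreasing rank, and suppose there are more than $K^3$ of them. The marks are independent of this list. So, except with probability $e^{1-K}$, one of the first $\lfloor K^3\rfloor$ seeds, say $s'$, is marked. Then $q_v(\rk(s'))\ge r-\ell=3r/4$, and Lemma~\ref{l.sel}(ii) gives $g_i(v)\ge\rk(s')$. No later seed in the list has rank above $g_i(v)$. Take a union bound over $v$.

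\medskip
Let $U_i$ be the union of the connected components of $G_{i+1}$ that have more than $k'$ vertices. By Lemma~\ref{l.flow}(i), $\|\partial x_{i+1}\|_1\le\zeta^2n/t$. Call the round \emph{spreading} if
\begin{equation}\label{e.spr}
\|w_i-x_{i+1}\|_1\le\zeta^2dn\qquad\text{and}\qquad h_t(x_{i+1},U_i)>bt .
\end{equation}
In that case Lemma~\ref{l.spread}, with $D=G_i$ and $D'=G_{i+1}$, provides functions $\xi_s$.

\medskip
\noindent\textbf{(D)} \emph{If the round is spreading, then the sum of $\xi_s$ over all seeds is at least $pn/(8K)$.}

The functions $\xi_s$ depend on the sample, so this needs a union bound. Reveal first the marked seeds, their clouds and $\Sel$. Conditionally on these, each other vertex is a seed independently with probability at least $p/2$, and the clouds of these seeds are independent. Given what was revealed, the objects $g_i$, $G_{i+1}$, $x_{i+1}$ and $U_i$ are determined by the ranks of the marked seeds. There are at most $n^{2pn/K^2}$ possible assignments of these ranks.

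Fix an assignment that satisfies \eqref{e.spr}. The functions $\xi_s$ are now fixed. Their sum over the unmarked seeds is a sum of independent variables in $[0,1]$, with mean at least
\[
\frac p2\Bigl(\frac nK-\frac{2pn}{K^2}\Bigr)\ge\frac{pn}{4K}.
\]
By the Chernoff bound, it is below $pn/(8K)$ with probability at most $\exp(-pn/(32K))$. Since $K/\log n\to\infty$, the union bound over all assignments gives (D).

\medskip
\emph{If (B), (C) and (D) hold, the round is not spreading.} Suppose that it is. The label $g_i$ is constant on each component of $G_{i+1}$, and each rank occurs at most $k$ times. So at most $kn/k'=n\Delta^{-t}\le pn/K^2$ seeds in $U_i$ have $g_i(s)=\rk(s)$. Together with (B) and (D), this shows that the seeds with $g_i(s)<\rk(s)$ contribute at least
\[
\frac{pn}{8K}-\frac{2pn}{K^2}\ge\frac{pn}{10K}
\]
to the sum of the $\xi_s$. For each such seed, Lemma~\ref{l.spread}(ii) gives at least $RK^{10}\xi_s$ vertices $v\in N(s)$ with $g_i(v)=g_i(s)<\rk(s)$. In all there are at least $RK^{10}pn/(10K)=K^4n/10$ such pairs $(s,v)$. By (C) there are at most $K^3n$, a contradiction.

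\medskip
We now combine the rounds. With probability $1-o(1)$, either an obstruction has been seen, or all $J$ rounds are completed, (A) holds in each, and none is spreading. Assume the latter. The numbers $\Phi(G_i,\alpha_i)$ are non-increasing and lie in $[0,dn]$. By Lemma~\ref{l.flow}(ii), some $i\le J$ has $\|x_i-x_{i+1}\|_2^2\le2dn/J$. For this $i$,
\[
\|w_i-x_{i+1}\|_1\le\zeta^2dn/2+dn\sqrt{2/J}\le\zeta^2dn .
\]
As round $i$ is not spreading, $h_{t_i}(x_{i+1},U_i)\le bt_i$. Lemma~\ref{l.cells} therefore partitions $U_i$ into cells. Delete from $G$ the following three sets, each of at most $\theta n/10$ edges:
\begin{itemize}
\item the edges counted in (A), over all rounds;
\item the edges given by Lemma~\ref{l.flow}(iii) for $G_{i+1}$ and $\alpha_{i+1}$;
\item the edges between different cells whose weight in $x_{i+1}$ is at least $1/M$.
\end{itemize}
Call the result $G^*$. If a cycle of $G^*$ lies in $G_j$, then $g_j$ is non-decreasing along it, hence constant, so the cycle lies in $G_{j+1}$. Thus every cycle of $G^*$ lies in $G_{i+1}$, and all of its edges have weight at least $1/M$. Consequently each strong component of $G^*$ is contained either in a cell or in a connected component of $G_{i+1}$ with at most $k_i'$ vertices. In both cases the final stage sees all of it, provided that one of its vertices is sampled.

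Suppose the strong components of $G^*$ that are obstructions cover at most $\theta n/(4d)$ vertices. Delete all of their edges. Cut each other strong component into strong components with at most $k_0$ vertices, deleting at most $\theta/4$ edges per vertex. Altogether fewer than $\theta n$ edges of $G$ have been deleted, so $G$ is $(\theta,k_0)$-hyper-finite. Therefore, if $G$ is not $(\theta,k_0)$-hyper-finite, the obstructions cover more than $\theta n/(4d)$ vertices. The final stage misses them with probability at most $e^{-3}$. This proves Theorem~\ref{t.gap}. \qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{l.flow}]
The zero weighting has value $0$, and $f\le1$. This gives the bounds on $\Phi$ and $\|\partial x\|_2^2\le2\alpha dn$, and hence (i). For (ii), the objective for $(D,\alpha)$ is $1$-strongly concave, and its value at $x(D',\alpha')$ is at least $\Phi(D',\alpha')$.

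For the other two parts we pass to the dual. Let $\rho(y)=\max_{0\le s\le1}(f(s)-sy)$, and let $s(y)$ be the maximizer. As $f$ is $1$-strongly concave, $\rho$ is convex and $\rho'=-s$ is $1$-Lipschitz. Also $\rho(0)\le1$, and taking $s=0$ and $s=1$ shows that $\rho(y)\ge\max(0,-y)$. For $\pi\in\mathbb R^{V(G)}$ write $\pi_{uv}=\pi(v)-\pi(u)$, and put
\[
\Psi(\pi)=\sum_{e\in E(D)}\rho(\pi_e)+\frac\alpha2\|\pi\|_2^2 .
\]
Since $\sum_e x'_e\pi_e=\langle\pi,\partial x'\rangle$, the objective at any weighting $x'$ is at most $\Psi(\pi)$. Let $\pi^*$ minimize $\Psi$. The equation $\nabla\Psi(\pi^*)=0$ says that the weighting $x'_e=s(\pi^*_e)$ has $\partial x'=\alpha\pi^*$, and then its objective equals $\Psi(\pi^*)$. Thus $x_e=s(\pi_e^*)$. From $\Psi(\pi^*)\le\Psi(0)$ we obtain
\begin{equation}\label{e.dual}
\sum_{e\in E(D)}\max(0,-\pi_e^*)+\frac\alpha2\|\pi^*\|_2^2\le dn .
\end{equation}

If $x_e<1/M$, then optimality of $s(\pi_e^*)$ gives $\pi_e^*\ge M-x_e\ge M-1$. Give $v$ the level $\lfloor u+\pi^*(v)/(M-1)\rfloor$, where $u$ is uniform in $[0,1)$. The level strictly increases along every edge of $D$ with $x_e<1/M$. By \eqref{e.dual}, the expected number of edges along which it decreases is at most $dn/(M-1)=\theta n/10$. Deleting these edges, for a suitable $u$, proves (iii).

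For (iv) we use Nesterov's accelerated gradient method \cite{Nes} (see also \cite[Theorem 4.4]{BT}). Let $\Psi$ be convex with $\beta$-Lipschitz gradient. The method starts at $0$, and each step consists of one gradient evaluation and linear combinations with predetermined coefficients. After $T$ steps it yields $\pi$ with $\Psi(\pi)-\Psi(\pi^*)\le2\beta\|\pi^*\|_2^2/T^2$. Here we may take $\beta=3d$, so by \eqref{e.dual} this gap is at most $12d^2n/(\alpha T^2)$.

A coordinate of $\nabla\Psi$ involves only a vertex and its neighbors. Hence $w_e=s(\pi_e)$ is determined by the ball of radius $T+1$ around $e$. A convex function with $1$-Lipschitz derivative satisfies
\[
\rho(y)-\rho(y')-\rho'(y')(y-y')\ge\tfrac12\bigl(\rho'(y)-\rho'(y')\bigr)^2 .
\]
Summing over the edges and using $\nabla\Psi(\pi^*)=0$ gives $\|w-x\|_2^2\le2(\Psi(\pi)-\Psi(\pi^*))$. For $T\ge5d/(\eta\sqrt\alpha)$ this is at most $\eta^2n$, and (iv) follows.
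\end{proof}

In the next two proofs we write $P=P_x$ and $p_j=P^j$. We let $X_0,X_1,\dots$ be the $x$-walk from a uniform vertex, and $\mu_j$ the law of $X_j$. The column sums of $P$ are $\kappa(v)=1+\partial x(v)/(4d)\in[3/4,5/4]$. Since $P$ does not increase $\ell_1$ norms,
\begin{equation}\label{e.stat}
\|\mu_j-\mu_0\|_1\le j\|\mu_1-\mu_0\|_1\le\zeta^2\le b\qquad(0\le j\le t).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.cells}]
Set $x$ to zero outside $U$. This does not increase $\|\partial x\|_1$, and the walks starting outside $U$ now have entropy zero. So we may assume that $U=V(G)$.

Let $\nu$ be a probability vector and let $\nu'=\nu P$. Put
\[
S(\nu)=\sum_{u,v}P(u,v)\bigl(\sqrt{\nu(u)}-\sqrt{\nu'(v)}\bigr)^2 .
\]
Apply the inequality $y\log(y/z)\ge(\sqrt y-\sqrt z)^2+y-z$ with $y=\nu(u)P(u,v)$ and $z=P(u,v)\nu'(v)$, and sum over $u,v$. This gives
\[
S(\nu)\le\Ent(\nu')-\Ent(\nu)+\sum_v(\kappa(v)-1)\nu'(v).
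\]
Take $\nu=p_j(s,\cdot)$, and average over all vertices $s$ and over $0\le j<t$. The entropies telescope and contribute at most $b$. The last term contributes at most $b$, by \eqref{e.stat} and because $\kappa-1$ has sum zero. So for some $j<t$ we have $\sum_sS(p_j(s,\cdot))\le2bn$.

Since $P(v,v)\ge1/2$, we have $\sum_v(\sqrt{\nu(v)}-\sqrt{\nu'(v)})^2\le2S(\nu)$. It follows that
\[
\sum_{u,v}P(u,v)\bigl(\sqrt{\nu(u)}-\sqrt{\nu(v)}\bigr)^2\le2S(\nu)+2\cdot\tfrac54\cdot2S(\nu)=7S(\nu).
\]
Hence $\sum_{uv}x_{uv}\sum_s(\sqrt{p_j(s,u)}-\sqrt{p_j(s,v)})^2\le56dbn$. The Cauchy--Schwarz inequality now gives
\[
\sum_{uv\in E(G)}x_{uv}\sum_s|p_j(s,u)-p_j(s,v)|\le\sqrt{56dbn\cdot2dn}\le11d\sqrt b\,n .
\]

Draw an infinite sequence of independent uniform pairs $(s,y)\in V(G)\times[0,1]$. Assign $u$ to the vertex $s$ of the first pair with $y<p_j(s,u)$. The vertices assigned to $s$ form a cell, and all of them are within distance $t$ of $s$. The probability that $u$ and $v$ lie in different cells is at most
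\[
\frac{\sum_s|p_j(s,u)-p_j(s,v)|}{\sum_sp_j(s,u)} .
\]
The denominator is $n\mu_j(u)$. By \eqref{e.stat}, it is at least $1/2$ for all but $2bn$ vertices $u$. The expected weight between cells is therefore at most $22d\sqrt b\,n+2bdn\le24d\sqrt b\,n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.spread}]
Let $P'=P_{w+\zeta}$. We first compare the two walks. Write $\log_+=\max(0,\log)$, and put
\[
\chi(u)=\sum_vP(u,v)\log_+\frac{P(u,v)}{P'(u,v)} .
\]
The ratio $P/P'$ is at most $1/\zeta$ on edges and at most $2$ on the diagonal. Using $\log y\le y-1$, we get
\[
\chi(u)\le\frac1{\zeta d}\sum_{e\text{ leaving }u}|x_e-w_e|+\frac\zeta2 .
\]
So $\chi\le2/\zeta$ everywhere, and the average of $\chi$ is at most $3\zeta/2$. By \eqref{e.stat}, $\E\chi(X_j)\le4\zeta$ for $j\le t$. Markov's inequality shows that
\begin{equation}\label{e.lr}
\sum_{j<t}\log_+\frac{P(X_j,X_{j+1})}{P'(X_j,X_{j+1})}\le\frac12\log K
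\end{equation}
fails with probability at most $320\zeta m/b\le a$.

Next let $I=-\log p_t(X_0,X_t)$ if $X_0\in U$, and $I=0$ otherwise. Then $\E I=h_t(x,U)>bt$. There are at most $\Delta^t$ possible endpoints from each start, so $\Pr[I>t\log\Delta+y]\le e^{-y}$. Hence
\[
bt<bt/2+\Pr[I\ge bt/2]\cdot t\log\Delta+1 ,
\]
and $\Pr[I\ge bt/2]\ge2a$ for large $\ell$. Thus, with probability at least $a$, we have $X_0\in U$, inequality \eqref{e.lr}, and $p_t(X_0,X_t)\le K^{-20m}$.

Split the walk into $m$ blocks of $\ell$ steps. The number $p_t(X_0,X_t)$ is at least the product of the $m$ block probabilities $p_\ell(X_{(j-1)\ell},X_{j\ell})$. So on this event some block probability is at most $K^{-10}$. The last such block $j$ satisfies
\begin{equation}\label{e.block}
p_\ell(X_{(j-1)\ell},X_{j\ell})\le K^{-10},\qquad p_{j\ell}(X_0,X_{j\ell})\le K^{-10m},
\end{equation}
because every later block has probability above $K^{-10}$. Fix $j$ such that the event $\mathcal E$, defined by $X_0\in U$, \eqref{e.lr} and \eqref{e.block}, has probability at least $a/m$. Put $\gamma(s,z)=\Pr[\mathcal E,\ X_{j\ell}=z\mid X_0=s]$. Then
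\[
\gamma(s,z)\le K^{-10m},\qquad\sum_{s,z}\gamma(s,z)\ge an/m .
\]
Moreover, $\gamma(s,z)=0$ unless $s\in U$ and $z$ lies in the component $C(s)$ of $s$ in $D'$.

Define $W(y,z)=K^{10}p_\ell(y,z)$ if $p_\ell(y,z)\le K^{-10}$, and $W(y,z)=0$ otherwise. Then $0\le W\le1$ and $\sum_zW(y,z)\le K^{10}$. Let $y_1,\dots,y_R$ be the positions of the walks in the cloud of $s$ at time $(j-1)\ell$. Set $\xi_s=0$ for $s\notin U$, and for $s\in U$ set
\[
\xi_s=\frac1{RK^{10}}\sum_{z\in C(s)}\min\Bigl(1,\sum_{i=1}^RW(y_i,z)\Bigr).
\]
Clearly $\xi_s\in[0,1]$. A nonzero term requires $z\in N(s)$, which gives (ii).

By \eqref{e.lr}, the first $(j-1)\ell$ steps of any trajectory in $\mathcal E$ are at most $\sqrt K$ times as likely under $P$ as under $P'$. Therefore $\E W(y_i,z)\ge K^{19/2}\gamma(s,z)$. By \eqref{e.R}, $RK^{19/2}\gamma(s,z)\le1$. Independence of the walks now gives
\[
\E\min\Bigl(1,\sum_iW(y_i,z)\Bigr)\ge1-\prod_i\bigl(1-\E W(y_i,z)\bigr)\ge\tfrac12RK^{19/2}\gamma(s,z).
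\]
Summing over $s$ and $z$ yields $\sum_s\E\xi_s\ge an/(2m\sqrt K)\ge n/K$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.sel}]
Let $\sigma=r^{1/4}$. Choose $u$ uniformly in $[0,\sigma)$, and let $[z]$ be the largest element of $u+\sigma\mathbb Z$ that is at most $z$. Independently, choose independent thresholds $\tau_1,\dots,\tau_L$ with distribution function
\[
F(z)=\bigl(1+e^{-(z-r/2)/\sqrt r}\bigr)^{-1}.
\]
Run the following binary search, starting from $v_0=0$. At step $j$, test the point $y_j=v_{j-1}+2^{L-j}$. Set $v_j=y_j$ if $[q(y_j)]\ge\tau_j$, and $v_j=v_{j-1}$ otherwise. Let $\Sel(q)=v_L$.

For (i), at the first step where the searches for $q\le q'$ differ, the search for $q'$ takes the upper half.

For (ii), all the thresholds lie in $[3r/8,5r/8]$, except with probability $2Le^{-\sqrt r/8}=o(1)$. If $v_L>0$, then $v_L$ is the last accepted point, so $q(v_L)\ge3r/8$. If $v_L<2^L-1$, then $v_L+1$ is the last rejected point, so $q(v_L+1)<5r/8+\sigma\le3r/4$ for large $r$. As $q$ is non-increasing, (ii) follows.

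For (iii), we compare the searches for $q$ and $q-1$ with an \emph{ideal} search. It uses the unrounded test $q(y_j)\ge\tau_j$, and so is independent of $u$. Before step $j$ of the ideal search, the points that may still be tested form an interval with midpoint $y_j$. Let $D_j$ be the difference between the largest and smallest values of $q$ on this interval. Call step $j$ \emph{live} if $D_j\ge1$. The live steps form an initial segment, and step $L$ is not live.

At a live step, one of the two outcomes gives $D_{j+1}\le D_j/2$, because $q$ is monotone. Conditionally on the past, each outcome has probability at least
\[
\beta_j=\min\bigl(F(q(y_j)),\,1-F(q(y_j))\bigr).
\]
Since $D_1\le r$, there are at most $1+\log_2r$ halvings at live steps. Hence
\[
\E\sum_{j\text{ live}}\beta_j\le1+\log_2r .
\]

Both $[q(y_j)]$ and $[q(y_j)-1]$ lie in $[q(y_j)-\sigma-1,\,q(y_j)]$. The density of $\tau_j$ is $F(1-F)/\sqrt r$, and its logarithm is $r^{-1/2}$-Lipschitz. So, for large $r$, the conditional probability that $\tau_j$ falls in this interval is at most $2(\sigma+1)\beta_j/\sqrt r$. It follows that all three searches agree at every live step, except with probability $O(r^{-1/4}\log r)$.

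At the first step that is not live, $q$ takes a single value $z$ on the remaining interval. This value is determined by the ideal search, so it is independent of $u$. Thus $[z]=[z-1]$ with probability $1-1/\sigma$. In that case the searches for $q$ and $q-1$ also agree at all the remaining steps.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{s.open}

\begin{enumerate}
\item The constants $J$ and $\Lambda$ are polynomial in $d/\theta$, so Theorem~\ref{t.main} holds with $\delta=\exp(-\mathrm{poly}(d/\eps))$. The size of $H$ affects only the constant in the $O(\cdot)$. We have bounded the number of queries, and not the time needed to rank the explored subgraph or to check the property on it. The algorithm uses incoming edges in an essential way.

\item The property in Proposition~\ref{p.lower} has infinitely many excluded minors. It therefore leaves open the following question, which our method does not answer.
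\begin{problem}
Is $H$-minor freeness sublinearly testable for every digraph $H$, including those with edges that lie on no cycle?
\end{problem}
Such minors may use the edges between strong components, which our algorithm discards.

\item The polynomial rate of hyper-finiteness is used to make the set $Y$ negligible compared with the set of seeds. It would be interesting to know the slowest rate for which Theorem~\ref{t.mono} remains true, and whether every rate allows a one-sided tester with $o(n)$ queries.

\item Does Theorem~\ref{t.main} extend to digraphs of bounded average degree? A separator may then contain vertices that meet a constant fraction of all edges, so it can no longer simply be deleted.
\end{enumerate}

\end{document}
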